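\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\W}{\mathscr W}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\apex}{\mathsf{apex}}
\newcommand{\barrier}{\mathsf{barrier}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\Fhalf}{\mathfrak F^{1/2}_{\Hc}}

\title{A Short Proof of the Obstruction Theorem\\ for Erd\H{o}s--P\'osa Dualities for Minors}
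\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Paul, Protopapas, Thilikos, and Wiederrecht associated with every proper minor-closed class $\Hc$ finitely many sequences of wall-like graphs, called walloids. They showed that the obstructions of $\Hc$ have the Erd\H{o}s--P\'osa property in a minor-closed class $\Gc$ exactly when $\Gc$ contains none of these sequences in full. We give a short proof of this theorem, with no loss in the bound on the size of the data that describe a walloid. We work inside one class in which the duality fails, so that a single clique is excluded throughout. There a vortex can be read as a word over a finite alphabet whose subwords give minors, and this replaces the analysis of packings and coverings inside vortices. We also show that, for disconnected obstructions, the list of walloids as originally printed has to be enlarged, and we prove the theorem for the corrected list.
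\end{abstract}

\tableofcontents

\section{Introduction}

A large packing is the most obvious reason why a covering must be large. By Menger's theorem it is the only reason for paths between two sets, and by the theorem of Erd\H{o}s and P\'osa \cite{EP} it is, up to a function, the only reason for cycles. For non-planar minors there are other reasons, and Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW} have listed them. This paper gives a short proof that the list is complete.

\subsection{Erd\H{o}s--P\'osa dualities for graph minors}

\paragraph{Apices and barriers.}
We write $Z\le G$ if $Z$ is a minor of $G$. Let $\nu_Z(G)$ be the largest number of disjoint subgraphs of $G$ with a $Z$ minor, and let $\tau_Z(G)$ be the least number of vertices that meet all such subgraphs. A proper minor-closed class $\Hc$ has a finite set $\obs(\Hc)$ of minor-minimal non-members \cite{RS20}. Let $\apex_\Hc(G)$ be the least size of a set $S$ with $G-S\in\Hc$, and let $\barrier_\Hc(G)$ be the maximum of $\nu_Z(G)$ over $Z\in\obs(\Hc)$. Note that $\apex_\Hc(G)$ lies between the maximum and the sum of the numbers $\tau_Z(G)$, $Z\in\obs(\Hc)$.

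\paragraph{Erd\H{o}s--P\'osa pairs.}
For a minor-closed class $\Gc$, we call $(\Hc,\Gc)$ an \emph{EP-pair} if $\apex_\Hc$ is bounded on $\Gc$ by a function of $\barrier_\Hc$. Robertson and Seymour \cite{RS5} proved that $\Hc$ forms an EP-pair with the class of all graphs if and only if it has a planar obstruction. Liu \cite{Liu} proved Thomas' conjecture that planarity is not needed if a packing may use each vertex twice. The general case was settled in \cite{PPTW} by means of an explicit finite family $\Fhalf$ of sequences of graphs, which we define in Section~\ref{sec:family}.

\paragraph{Our result.}
We give a new proof of the main theorem of \cite{PPTW}.

\begin{theorem}[Main result]\label{thm:main}
Let $\Hc$ be a proper minor-closed class. A minor-closed class $\Gc$ forms an EP-pair with $\Hc$ if and only if every sequence in $\Fhalf$ has a member outside $\Gc$.
\end{theorem}

It follows that $\Hc$ has finitely many minimal counterexample classes, with an explicit bound on their number, and Thomas' conjecture follows as well (Section~\ref{sec:end}). The printed definition of $\Fhalf$ needs two adjustments, which we explain in Section~\ref{sec:family}. The paper \cite{PPTW} also contains explicit gap functions, algorithms, and results on $\Hc$-treewidth. These are separate from Theorem~\ref{thm:main}, and we do not reprove them.

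\subsection{A high-level overview of our approach}

If $(\Hc,\Gc)$ is not an EP-pair, then $\Gc$ contains graphs $G_1,G_2,\dots$ with bounded packing number and unbounded covering number. They all exclude one clique. The structure theorem therefore draws them in a fixed surface, with a bounded number of vortices of bounded depth, and we only ever have to tell bounded quantities from unbounded ones. The proof has four steps.

\begin{enumerate}
\item We color the small cells of the drawing by the small graphs they contain, and choose a drawing with the least genus and the fewest colors. Then every color occurs in many places far apart (Section~\ref{sec:clear}).
\item We cut each vortex into slices that are joined by disjoint paths. The colors of the slices form a word, and skipping a letter amounts to contracting these paths. The word splits into boundedly many intervals, each of which is either negligible or contains every word over its letters (Section~\ref{sec:hedge}).
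\item We take one model of an obstruction in one of the graphs $G_n$, avoiding the negligible intervals. By the first two steps, each of its pieces can be repeated as often as we like in the later graphs (Section~\ref{sec:local}).
\item The resulting pattern of pieces may be huge. We prune it to bounded size only afterwards, in the abstract, where we may draw whatever curves we need (Section~\ref{sec:prune}).
\end{enumerate}

No wall has to be found, homogenized, or maintained in the host graph. We need neither the repeated splitting of vortices, nor the packing, covering, and combing of fibers, nor the $\Hc$-tree decompositions of \cite{PPTW}. We cite four general theorems from the Graph Minors series, none of which concerns packing or covering. Versions of two of them, the structure theorem and the vital linkage theorem, are also used in \cite{PPTW}. The other two are facts about graphs drawn on surfaces, from the part of the series on which the structure theorem rests.

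\paragraph{Earlier work.}
We know of no proof of Theorem~\ref{thm:main} other than that of \cite{PPTW}. A special case is treated in \cite{PPTWsurf}, and individual ingredients have since been reworked or sharpened in \cite{PPTWindex,GSW25,GSW26,CGKTW}. From \cite{PPTW} we take the walloids, the coloring of cells by folios, the idea of confining rare colors to vortices, and the reduction of disconnected obstructions by adding edges. The exchange argument in Lemma~\ref{lem:prune} adapts one from \cite[Section 3.2]{PPTW}. Linked vortices come from \cite{RS17} and \cite{DKMW}, and Lemma~\ref{lem:link} is modeled on the latter. Reading a linked decomposition as a word is familiar from well-quasi-ordering, and Lemma~\ref{lem:rich} is a variant of the usual induction on the alphabet for the subword order of \cite{Higman}. The normalizations in Section~\ref{sec:clear} are of a standard kind; compare \cite{RS17,DKMW,LT}. So is the passage from a failure of duality to a tangle.

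\subsection{Defining the family $\Fhalf$}\label{sec:family}

Surfaces are closed and connected, and each orientable surface carries a fixed orientation. A surface is \emph{contained} in those obtained from it by adding handles and crosscaps.

\paragraph{Patterns.}
A \emph{society} is a graph with a list of distinct vertices, its \emph{roots}. A \emph{pattern} $\p$ consists of a surface $\Sigma$ and finitely many finite sequences of societies, called its \emph{petals}. A \emph{$\p$-graph} is obtained as follows. Choose disjoint closed disks in $\Sigma$, the \emph{holes}, one for each sequence. For the sequence $(F_1,\dots,F_q)$, take any number of copies of $F_1$, then any number of copies of $F_2$, and so on, all copies being disjoint. Place their roots in this order on the boundary of the hole, in the positive direction if $\Sigma$ is orientable. Finally, add any graph drawn in $\Sigma$ without crossings that meets the holes only in roots. We write $\cl\p$ for the class of all minors of $\p$-graphs.

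\paragraph{Embedding pairs.}
For $h\ge1$ put
\[
r=3h^2,\qquad \ell=\ell(r),\qquad \ext(h)=4\ell\,(2r)^{\ell},
\]
where $\ell(\cdot)$ is the linkage function of Proposition~\ref{prop:vital}. Our proof is also valid for any larger function $\ext$, such as the one of order $\ell^2(2r)^{2\ell}$ constructed in \cite{PPTW}.

Let $Z$ be a connected graph on $h$ vertices, and let $\Sigma$ be a surface such that $Z$ embeds in no surface properly contained in $\Sigma$. Take a connected graph $M\ge Z$ on at most $\ext(h)$ vertices. Partition $M$ into edge-disjoint subgraphs, each with a non-empty \emph{boundary} of vertices shared with other parts. Suppose that the parts can be assigned closed disks in $\Sigma$, with the boundary of each part on the rim of its disk, so that two disks meet only in common boundary vertices. Reading its boundary along the rim from any vertex, positively if $\Sigma$ is orientable, makes each part a society. Discard the societies that can be drawn in their disks. For each of the others, cut the list of roots into as many intervals as possible so that no component has roots in two intervals. This turns the society into a sequence of societies. The pattern $\p$ formed by $\Sigma$ and these sequences is an \emph{embedding pair} of $Z$.

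Observe that $Z\in\cl\p$. Indeed, shrink the disks of the retained parts and join each root by an edge to its former position. This gives a $\p$-graph that contracts to $M$.

\paragraph{Walloids.}
Let $\p$ be a pattern whose surface has $\mathsf h$ handles and $\mathsf c\le2$ crosscaps. For $t\ge3$, the \emph{walloid} $\W^\p_t$ is obtained from an elementary cylindrical wall with $t$ rows by dividing the top vertices of its columns into the following consecutive segments.
\begin{itemize}
\item One plain segment of $4t$ vertices.
\item $\mathsf h$ handle segments of four blocks of $t$ vertices. The first and third blocks are joined by $t$ nested edges, and so are the second and fourth.
\item $\mathsf c$ crosscap segments $v_1,\dots,v_{4t}$, with the edges $v_iv_{2t+i}$ for $i\le 2t$.
\item One flower segment for each sequence $(F_1,\dots,F_q)$ of $\p$. Its first $t$ and last $t$ vertices are joined by nested edges. The vertices between them are matched, in order, to the roots of $t$ copies of $F_1$, then of $t$ copies of $F_2$, and so on.
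\end{itemize}

\paragraph{The family.}
For connected $Y$, let $\mathfrak W^{(Y)}$ consist of the sequences $(\W^\p_t)_t$, for all embedding pairs $\p$ of $Y$, and of the sequence $(tY)_t$ of disjoint unions of copies of $Y$. A \emph{bridging} of a graph $Z$ is obtained from $Z$ by adding, zero or more times, an edge between two different components. Let $\mathfrak F^{(Z)}$ consist of all sequences of disjoint unions
\[
(\W^1_t+\dots+\W^s_t)_t,\qquad \W^i\in\mathfrak W^{(Y_i)},
\]
where $Y_1,\dots,Y_s$ are the components of a bridging of $Z$. Finally, $\Fhalf$ consists of those sequences in $\bigcup_{Z\in\obs(\Hc)}\mathfrak F^{(Z)}$ on which $\barrier_\Hc$ is bounded.

\paragraph{Two adjustments.}
This is the definition of \cite[Section 1.5]{PPTW}, except in two respects. First, only the trivial bridging $Z$ is used there. This makes no difference for connected obstructions, but in general the theorem is false without the other bridgings; see Proposition~\ref{prop:example}. Second, \cite{PPTW} admits the surfaces contained in a minimal surface in which $Z$ embeds. These are the same as ours unless the non-orientable genus of $Z$ is one more than twice its orientable genus, in which case that wording omits all non-orientable surfaces. We treat this as an oversight: \cite[Section 1.1]{PPTW} states that a non-orientable member is present whenever no obstruction is planar, and the proof there does not discard such surfaces.

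\section{Preliminaries}

This section fixes our conventions and states the four theorems that we cite.

\subsection{Basic concepts}\label{sec:basic}

Graphs are simple, except that skeletons and radial graphs may have loops and parallel edges. All drawings are piecewise linear. We use the following standard fact about surfaces.
\begin{itemize}
\item[(H)] Homeomorphisms between corresponding members of two finite families of disjoint closed disks in $\Sigma$, orientation-preserving if $\Sigma$ is orientable, extend to a homeomorphism of $\Sigma$.
\end{itemize}

\paragraph{Models and colors.}
Let $Z$ be connected, with $h$ vertices, and let $r=3h^2$. If $Z\le G$, then $G$ contains a subdivision of a connected graph $Z^*\ge Z$ with at most $r$ edges. To see this, take a minimal model and suppress the vertices of degree two that are not ends of edges between branch sets. The at most $r+1$ vertices of $Z^*$ are the \emph{branch vertices}.

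Consider a graph $F$ with a list of vertices, repetitions being allowed. Its \emph{color} is the set of isomorphism types of graphs $F'$ with the same list such that $F'$ has at most $r+1$ unlisted vertices and $F$ contains a subdivision of $F'$ in which the listed vertices stay in place. This is usually called a folio. The color determines which entries of the list coincide, and lists of a given length have finitely many colors.

\paragraph{Havens.}
A \emph{haven} $\beta$ of order $\theta$ in $G$ assigns a component $\beta(S)$ of $G-S$ to every set $S$ of fewer than $\theta$ vertices, so that $\beta(S')\subseteq\beta(S)$ when $S\subseteq S'$. The separations $(A,B)$ of order less than $\lfloor\theta/3\rfloor$ with $\beta(V(A\cap B))\subseteq B$ form a tangle. A vertex set has \emph{rank at least $k$} if it meets $\beta(S)$ whenever $|S|<k$. A set $U$ is \emph{free} in a tangle if the tangle has no member $(A,B)$ of order less than $|U|$ with $U\subseteq V(A)$. Thus a set $U$ of rank at least $|U|$ is free in the tangle of $\beta$.

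\paragraph{Bounded and large.}
Fix a non-principal ultrafilter on $\mathbb N$, and say that its members contain \emph{almost all} $n$. In Sections~\ref{sec:clear}--\ref{sec:apex}, the letter $G$ denotes a sequence of graphs $G_n$. Objects derived from $G$ are also sequences, and a statement about them means that it holds for almost all $n$. Objects that do not depend on $n$ are called \emph{fixed}. A number is \emph{bounded} if it is at most some fixed number, and \emph{large} otherwise. A set is bounded if its size is. Anything that ranges over a fixed finite set may be regarded as fixed. We write $\Mc(G)$ for the minor-closed class of fixed graphs that are minors of $G$.

A property of all bounded sets holds for all sets of size less than some large $\theta$. Indeed, for fixed $k$ it holds for all sets of size at most $k$, since counterexamples would form a bounded set, and we let $\theta_n\le n$ be as large as possible. In particular, to define a haven of large order it is enough to check the haven condition on bounded sets.

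\subsection{Surfaces, renditions, and linkages}

\paragraph{Renditions.}
A \emph{rendition} of a graph $G'$ in $\Sigma$ consists of the following.
\begin{itemize}
\item A graph $\Gamma$ drawn in $\Sigma$, the \emph{skeleton}. Its vertices are vertices of $G'$ and are called \emph{nodes}.
\item Some faces of $\Gamma$, the \emph{cells}. Each cell $c$ is an open disk bounded by a cycle $\partial c$.
\item Edge-disjoint subgraphs $G_c$ which, together with the nodes, make up $G'$. The nodes in $G_c$ are those of $\partial c$, and every other vertex lies in just one $G_c$.
\end{itemize}
Some cells are declared to be \emph{vortices}. The others are \emph{flaps} and must have at most three nodes. The \emph{depth} of a cell $c$ is the largest number of disjoint paths in $G_c$ between an interval of $V(\partial c)$ and its complement.

\begin{proposition}[Structure theorem {\cite[(3.1)]{RS16}}]\label{prop:structure}
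For every $t$ there is an integer $a$ with the following property. Let $G$ have no $K_t$ minor, and let $\beta$ be a haven of order $\theta\ge a^2$ in $G$. Then there are a set $A$ with $|A|<a$ and a rendition of a subgraph of $G$ containing $\beta(A)$ such that the Euler genus, the number of vortices, and their depths are at most $a$, and $\beta(X)$ contains a node whenever $|X|\le\theta/a$.
\end{proposition}

This is the cited theorem applied to the tangle of $\beta$. The skeleton consists of the rims of the disks of the arrangement, disks without nodes being dropped. The last assertion expresses that the segregation is central.

\paragraph{The tangle metric.}
A drawing $\Gamma$ is \emph{2-cell} if all its faces are open disks. Its \emph{atoms} are its vertices, edges, and faces. A tangle of order $\theta$ in $\Gamma$ is \emph{respectful} if every simple closed curve $\gamma$ that meets $\Gamma$ only in vertices, fewer than $\theta$ of them, bounds a closed disk $\ins(\gamma)$ such that $\Gamma\cap\ins(\gamma)$ is the small side of the separation defined by $\gamma$.

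Let $\Gamma$ be 2-cell, with a respectful tangle of order $\theta$. Its \emph{radial graph} $R$ has a vertex at each vertex and in each face of $\Gamma$, and an edge for each corner of a face. The faces of $R$ correspond to the edges of $\Gamma$, so each atom is represented by a vertex or a face of $R$. For a closed walk $W$ in $R$ of length less than $2\theta$, let $\ins(W)$ be the union of $W$ and of the disks $\ins(\gamma)$ for all cycles $\gamma$ contained in $W$. The \emph{distance} between two distinct atoms is half the least length of a walk $W$ such that $\ins(W)$ contains both representatives, or $\theta$ if there is no such walk. This is a metric \cite{RS11}, in which incident atoms and adjacent vertices have distance at most two. The next two results are also restated in \cite{Dvorak,LT}.

\begin{proposition}[{\cite[(9.2)]{RS14}}]\label{prop:zone}
In this setting, let $f$ be a face and let $2\le\lambda\le\theta-3$. Some cycle of $\Gamma$ bounds a closed disk whose interior contains all atoms at distance less than $\lambda$ from $f$, and all of whose atoms are at distance at most $\lambda+2$ from $f$.
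\end{proposition}

\begin{proposition}[{\cite[(3.2)]{RS12}}]\label{prop:route}
For every $\Sigma$ and $k$ there is an integer $\theta$ with the following property. Let $\Gamma$ be a 2-cell drawing in $\Sigma$ with a respectful tangle of order at least $\theta$. Take at most $k$ disjoint closed disks, each of which lies in a face of $\Gamma$ except for a free set of at most $k$ marked vertices on its rim. Suppose that these faces are pairwise at distance at least $\theta$. If a partition of the marked vertices is realized by disjoint trees in $\Sigma$ that meet the disks exactly in the classes, then $\Gamma$ has disjoint connected subgraphs that meet the marked vertices exactly in the classes.
\end{proposition}

\begin{proposition}[Vital linkage theorem \cite{RS21}]\label{prop:vital}
For every $r$ there is an integer $\ell(r)\ge1$ with the following property. If at most $r$ disjoint paths cover all vertices of a graph of treewidth greater than $\ell(r)$, then the graph has a different family of disjoint paths with the same pairs of ends.
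\end{proposition}

\section{Preliminary results}

We first prove two facts about patterns. Neither involves a host graph.

\subsection{Walloids and their patterns}

\begin{lemma}\label{lem:walloid}
Let $\p$ be a pattern.
\begin{enumerate}[label=(\roman*)]
\item Every $\W^\p_t$ is a $\p$-graph.
\item For every $\p$-graph $J$, every $k$, and all sufficiently large $t$, we have $J\le\W^\p_t-S$ whenever $|S|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach bands to a disk in the order of the segments: two interlaced untwisted bands for a handle segment, one twisted band for a crosscap segment, and one untwisted band for a flower segment. The result has one boundary component under each flower band, and one further component. Capping them all gives $\Sigma$, and we use the caps under the flower bands as holes. Drawing the cylindrical wall in the disk and the added edges in the bands proves (i).

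For (ii), we may assume by (H) that $J$ is drawn with these holes and misses the last cap. After an isotopy, its roots lie on the disk and it meets each band in disjoint arcs running along the band. So $J$ consists of petals, such arcs, and a plane graph $J_0$ in the disk with some number $m$ of terminals on the rim. Every wall with sufficiently many rows and columns has $J_0$ as a minor, with the terminals rooted in order at any $m$ prescribed top vertices: approximate the drawing in a fine wall, and use $m$ further rows to move the terminals to their columns.

For large $t$, the rows and columns of $\W^\p_t$ that avoid $S$ contain such a wall. All but at most $k$ edges of each band, and all but at most $k$ copies of each petal, avoid $S$ together with the columns at which they are attached. Use these for the arcs and petals of $J$.
\end{proof}

\begin{corollary}\label{cor:lower}
For every graph $Z$, the parameter $\tau_Z$ tends to infinity along every sequence in $\mathfrak F^{(Z)}$.
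\end{corollary}

\begin{proof}
Let the sequence be built from the components $Y_1,\dots,Y_s$ of a bridging. We have $Y_i\in\cl\p$ for each embedding pair $\p$ of $Y_i$. So for large $t$, the $i$th summand retains a $Y_i$ minor after the deletion of any $k$ vertices.
\end{proof}

\subsection{Pruning a pattern}\label{sec:prune}

\begin{lemma}\label{lem:prune}
Let $Z$ be connected and let $\p$ be any pattern with $Z\in\cl\p$. Then $\cl\p$ contains all members of some sequence in $\mathfrak W^{(Z)}$.
\end{lemma}

\begin{proof}
We may assume that $tZ\notin\cl\p$ for some $t$. In particular $Z$ is non-planar. Suppose that $Z$ embeds in a surface properly contained in the surface $\Sigma$ of $\p$. A drawing in a minimal such surface gives an embedding pair without holes, whose walloids embed in $\Sigma$. So we may assume that there is no such surface.

Some $\p$-graph contains a subdivision of a graph $Z^*$ as in Section~\ref{sec:basic}. Define an \emph{arrangement} to be a pattern $\q$ on $\Sigma$ with $\cl\q\subseteq\cl\p$, together with a $\q$-graph $M$ that is a subdivision of $Z^*$ and uses each petal exactly once. One exists: delete everything outside the subdivision, and regard each copy of a petal as a petal in its own right.

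We freely subdivide edges drawn in $\Sigma$. Deleting vertices and edges preserves the condition $\cl\q\subseteq\cl\p$. So does \emph{enlarging} a petal, by which we mean the following. Take a rectangle in $\Sigma$ lying along the roots of the petal, such that $M$ does not meet its two lateral sides. Move the rectangle into the hole, add its contents to the petal, and let the new roots be the points where $M$ crosses its far side. The condition is preserved because a copy of the enlarged petal is a copy of the old one together with something drawn in $\Sigma$.

By enlarging, we may assume that every root is an inner point of an edge of $Z^*$ at which this edge passes between a petal and the surface. Choose such an arrangement with as few roots as possible, and discard empty petals. Every petal has a root, as otherwise it would contain the connected graph $M$, giving $tZ\in\cl\p$ for all $t$.

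\medskip\noindent\textbf{Claim 1.} \emph{Every petal has at most $\ell$ roots.}

Suppose that a petal has $w>\ell$ roots. In a thin rectangle along them, $M$ consists of $w$ vertical arcs. Add $w$ horizontal arcs, so as to form a $w\times w$ grid. After deleting the branch vertices we have a graph of treewidth at least $w$, covered by the interiors of the at most $r$ subdivided edges. Proposition~\ref{prop:vital} gives a different subdivision $M'$ of $Z^*$ with the same branch vertices. It must use a horizontal edge, so it omits one of the two vertical edges at an end of that edge. The horizontal line through the omitted edge meets $M'$ fewer than $w$ times. Enlarging the petal up to this line gives an arrangement with fewer roots, a contradiction.

\medskip
Orient the edges of $Z^*$. Label each root by the edge on which it lies and by whether this edge enters or leaves the petal there. The \emph{signature} of a petal is its list of labels.

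\medskip\noindent\textbf{Claim 2.} \emph{Two petals without branch vertices have different signatures.}

Suppose that $F$ and $F'$ are a counterexample, with roots $x_1,\dots,x_w$ and $x'_1,\dots,x'_w$. Let $Q_i$ be the path from $x_i$ to $x'_i$ along the subdivided edge that contains both. Call $i$ \emph{inward} if $Q_i$ starts into $F$, and \emph{outward} otherwise. As the labels agree, $Q_i$ reaches $x'_i$ from the surface if $i$ is inward, and from $F'$ if $i$ is outward. Take an edge that meets $F\cup F'$; by symmetry we may assume that it meets $F$ first. The roots at which it first enters and first leaves $F$ give an inward and an outward index. Hence there are consecutive indices $i,j$ with $i$ inward and $j$ outward.

To \emph{switch} at two consecutive roots of a petal, cut $M$ just outside each of them. Join the two inner ends by one arc and the two outer ends by a parallel arc, and enlarge the petal to include the first arc. This removes two roots.

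If $x_i$ and $x_j$ lie on the same edge of $Z^*$, switch at them. The ends of that edge are still joined by a path, and if a closed curve splits off we delete it. Otherwise switch both at $x_i,x_j$ and at $x'_i,x'_j$. At each of the two places, one of $Q_i,Q_j$ provides an inner end and the other an outer end. So the two edges simply exchange the subpaths $Q_i$ and $Q_j$. In both cases we obtain an arrangement with fewer roots, a contradiction.

\medskip
There are thus at most $r+1+2(2r)^\ell$ petals. Suppress all vertices of $M$ except the roots and the branch vertices. At most $r+1+\ell(r+1+2(2r)^\ell)\le\ext(h)$ vertices remain. Partition $M$ by taking as parts the union of the petals in each hole and each single edge drawn in $\Sigma$. Read each hole from the first root of its first petal. This defines an embedding pair $\p'$ of $Z$, whose petals arise by cutting petals of $\q$ into consecutive pieces. Hence $\cl{\p'}\subseteq\cl\q\subseteq\cl\p$, and Lemma~\ref{lem:walloid}(i) completes the proof.
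\end{proof}

\section{Clearing the ground}\label{sec:clear}

In Sections~\ref{sec:clear}--\ref{sec:local}, the graph $G$ excludes a fixed clique as a minor, $\beta$ is a haven of large order in $G$, and the number $r$ in the definition of colors is fixed. The goal of this section is a rendition in which every color of a flap occurs in many places far apart.

\subsection{Tidy renditions}

A \emph{$\beta$-rendition} is a rendition of a subgraph $G'$ of $G$, with bounded Euler genus and a bounded number of vortices of bounded depth, such that
\begin{enumerate}[label=(R\arabic*)]
\item $G'$ contains $\beta(A)$ for some bounded set $A$, and
\item $\beta(X)$ contains a node for every bounded set $X$.
\end{enumerate}
One exists by Proposition~\ref{prop:structure}.

\begin{lemma}\label{lem:transfer}
Consider a rendition of $G'$ with a bounded number of vortices of bounded depth. For every bounded set $S$ of nodes there is a bounded set $\widehat S\supseteq S$ such that each component of each $G_c-\widehat S$ meets at most one component of $\partial c-S$. Consequently, each component of $G'-\widehat S$ meets at most one component of $\Gamma-S$.
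\end{lemma}

\begin{proof}
For a flap, $\partial c-S$ is connected. For a vortex that meets $S$, the graph $\partial c-S$ has at most $|S|$ components. By Menger's theorem, each is separated in $G_c$ from the other nodes of $c$ by a bounded set. Add all these sets to $S$. The last assertion follows because a path between two nodes is a concatenation of paths between nodes inside single cells.
\end{proof}

In a $\beta$-rendition, the nodes of $\beta(A\cup\widehat S)$ therefore lie in a single component of $\Gamma-S$, which we call $\beta_\Gamma(S)$. By (R2), it is the unique component of $\Gamma-S$ that meets $\beta(X)$ for every bounded $X$. Hence $\beta_\Gamma$ is a haven of large order in $\Gamma$.

A $\beta$-rendition is \emph{tidy} if it has the least Euler genus among all $\beta$-renditions, its skeleton is connected, every edge of the skeleton lies on a cell, and
\begin{enumerate}[label=(T\arabic*)]
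\item any two nodes of a flap $c$ are joined by a path in $G_c$ that contains no third node;
\item if $|S|\le2$, then every component of $\Gamma-S$ other than $\beta_\Gamma(S)$ contains a node of a vortex.
\end{enumerate}

\begin{lemma}\label{lem:tidy}
A tidy rendition exists. In a tidy rendition, $\beta_\Gamma(S)$ is 2-cell for every bounded set $S$ of nodes.
\end{lemma}

\begin{proof}
Take a $\beta$-rendition of least Euler genus, and let $K=\beta_\Gamma(S)$. We restrict the rendition to $K$ as follows. Keep the cells whose boundary lies in $K$. For any other cell $c$, and each component $I$ of $\partial c-S$ that lies in $K$, form a thin cell inside $c$, bounded by $I$ and one new edge. Its graph consists of $V(I)$ and the components of $G_c-\widehat S$ that meet $I$, and it is a vortex if $c$ was. By Lemma~\ref{lem:transfer} this is a rendition of a graph containing $\beta(A\cup\widehat S)$, and it is again a $\beta$-rendition. If some face of $K$ is not a disk, cut it away outside a neighborhood of $K$ and cap the resulting boundary. This lowers the Euler genus, a contradiction. The second assertion follows.

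For the first, start again with least Euler genus. If two nodes of a flap $c$ violate (T1), then $G_c$ is the union of two graphs, one containing each of them, that share at most the third node. Split $c$ into two flaps accordingly, and repeat as long as possible. Erase the edges that lie on no cell, and restrict to $\beta_\Gamma(\emptyset)$ to make the skeleton connected.

Now suppose that $|S|\le2$, and that $K$ is a component of $\Gamma-S$ without nodes of vortices such that the flaps meeting $K$ do not together contain $\beta(A\cup S)$. Replace these flaps by a single flap whose nodes are the one or two neighbors of $K$, drawn in the place of a path through $K$, or of an edge if there is one neighbor. Erase the edges that are no longer on a cell. The skeleton stays connected, (T1) is preserved, and the number of nodes drops. Repeat as long as possible.

No flap $c$ ever contains $\beta(A\cup V(\partial c))$, and the vortices do not change. So (R2) still holds at the end. Indeed, if $X\supseteq A$ and $\beta(X)$ has no node, then $\beta(X)$ lies in one cell. For a flap $c$ this would put $\beta(A\cup V(\partial c))$ in $G_c$, and for a vortex it would contradict (R2) for the initial rendition. Finally, (T2) holds because no further replacement is possible.
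\end{proof}

In a tidy rendition, the tangle of $\beta_\Gamma$, truncated to a suitable large order, is respectful. Indeed, a simple closed curve that meets $\Gamma$ in a bounded set $S$ of nodes lies in a face of $\beta_\Gamma(S)$, and so bounds a disk in that face. Distances always refer to this tangle, and \emph{far} means at large distance. A \emph{zone} is a closed disk that is bounded by a cycle of $\Gamma$ and whose atoms form a set of bounded diameter. By Proposition~\ref{prop:zone}, every set of atoms of bounded diameter lies in the interior of a zone.

\begin{lemma}\label{lem:small}
In a tidy rendition, let $S$ be a bounded set of nodes.
\begin{enumerate}[label=(\roman*)]
\item Every component $K\ne\beta_\Gamma(S)$ of $\Gamma-S$ has diameter at most $|S|$.
\item No zone contains $\beta_\Gamma(S)$.
\item The nodes of a flap that is far from all vortices form a free set.
\end{enumerate}
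\end{lemma}

\begin{proof}
(i) Let $U$ be the set of faces of the radial graph that represent edges meeting $K$. The boundary of $U$ is an edge-disjoint union of cycles $\gamma_i$, which meet $\Gamma$ only in $S$. The sum modulo two of the disks $\ins(\gamma_i)$ has the same boundary as $U$, so it is $U$ or its complement. It avoids $\beta_\Gamma(S)$, so it is $U$. Hence some $\ins(\gamma_i)$ meets $K$, and therefore contains $K$.

(ii) Otherwise, by (i), all nodes lie within bounded distance of a bounded set of nodes. As $\Gamma$ is connected, its nodes form a set of bounded diameter. But Proposition~\ref{prop:zone} gives, for every fixed $\lambda$, a node at distance at least $\lambda$ from a given face.

(iii) Otherwise the nodes of the flap avoid $\beta_\Gamma(S')$ for some smaller set $S'$. Then $|S'|\le2$, and one of these nodes lies in another component of $\Gamma-S'$. By (T2) and (i), this node is at bounded distance from a vortex.
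\end{proof}

\subsection{Turning zones into vortices}

We continue to work in a tidy rendition. For a zone $\Delta$, let $G_\Delta$ consist of the nodes in $\Delta$ and the graphs of the cells in $\Delta$. To \emph{merge} $\Delta$ is to erase the part of $\Gamma$ in its interior and to make this interior a vortex with graph $G_\Delta$. The \emph{depth} of $\Delta$ is the depth of this vortex.

\begin{lemma}\label{lem:tight}
Let $B$ be a connected subset of the interior of a zone, and suppose that $B$ contains both ends of every edge that it meets. Then $B$ lies in the interior of a zone $\Delta$ such that every node on $\partial\Delta$ is incident with a face in $\Delta$ that meets $B$ or is incident with a node in $B$.
\end{lemma}

\begin{proof}
Choose a minimal zone $\Delta$ with $B$ in its interior, and delete the nodes in $B$ from $\Gamma\cap\Delta$. Then $B$ lies in a single face $f$ of the remaining plane graph. The boundary of $f$ contains a cycle that encloses $f$, and by minimality this cycle is $\partial\Delta$. So every node on $\partial\Delta$ is incident with a face of $\Gamma$ inside $f$. That face either equals $f$ or is incident with a deleted node.
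\end{proof}

\begin{lemma}\label{lem:merge}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every set of atoms of bounded diameter lies in the interior of a zone of bounded depth.
\item Merging a bounded number of disjoint zones of bounded depth gives a tidy rendition.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the atoms lie within distance $\lambda$ of a face $f$, where $\lambda$ is fixed. Let $B$ be the union of those sets $\ins(W)$, with $W$ of length at most $2\lambda$, that contain the representative of $f$. Apply Lemma~\ref{lem:tight} to $B$. The resulting zone $\Delta$ has the given atoms in its interior.

Each node $u$ on $\partial\Delta$ is joined, through one face in $\Delta$, to one of these sets $\ins(W_u)$. Let $S_u$ consist of $u$ and the nodes on $W_u$. Then
\begin{itemize}
\item[$(*)$] for distinct nodes $u,v$ on $\partial\Delta$, the set $S_u\cup S_v$ separates the two sides of $\partial\Delta-\{u,v\}$ in $\Gamma\cap\Delta$.
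\end{itemize}
Indeed, there is an arc from $u$ to $v$ in $\Delta$ that meets $\Gamma$ only in $u$, $v$, and $\ins(W_u)\cup\ins(W_v)$. A path between the two sides meets this arc, and it can enter $\ins(W_u)\cup\ins(W_v)$ only through $S_u\cup S_v$. Now Lemma~\ref{lem:transfer}, applied to the cells in $\Delta$, shows that $\Delta$ has bounded depth.

(ii) The main point is (R2). If it fails, then some $\beta(X)$ lies in $G_\Delta-V(\partial\Delta)$ for one of the zones $\Delta$. We derive a contradiction from this alone, so we may enlarge $\Delta$ to a zone that satisfies $(*)$. The cells in $\Delta$ form a $\beta$-rendition with skeleton $\Gamma\cap\Delta$. Let $\beta'$ be the haven in this skeleton. Every $\beta'(S)$ with $S$ bounded meets $\partial\Delta$. Otherwise it would be a component of $\Gamma-S$, hence equal to $\beta_\Gamma(S)$, contrary to Lemma~\ref{lem:small}(ii).

List the nodes on $\partial\Delta$ as $v_0,\dots,v_m$. By $(*)$, for $1\le i\le m$ the graph $\beta'(S_{v_0}\cup S_{v_i})$ meets exactly one of the sets $\{v_1,\dots,v_{i-1}\}$ and $\{v_{i+1},\dots,v_m\}$. It meets the second for $i=1$ and the first for $i=m$. If the change occurs between $i$ and $i+1$, then $\beta'(S_{v_0}\cup S_{v_i}\cup S_{v_{i+1}})$ avoids $\partial\Delta$, a contradiction. This proves (R2).

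For (T2), let $\Gamma'$ be the new skeleton, and let $K$ be a component of $\Gamma'-S$ without nodes of vortices. Then $K$ avoids the merged zones, so it is also such a component of $\Gamma-S$. Hence $K=\beta_\Gamma(S)$. It meets every $\beta(X)$, and so $K=\beta_{\Gamma'}(S)$. The remaining conditions are immediate.
\end{proof}

For each flap $c$, list its nodes along $\partial c$, positively if $\Sigma$ is orientable. This gives $G_c$ a color. Call a tidy rendition \emph{optimal} if it minimizes the number of colors of flaps and, subject to this, the number of vortices.

\begin{lemma}\label{lem:spread}
In an optimal rendition, the vortices are pairwise far. For every color of a flap and every fixed $k$, there are $k$ flaps of this color that are far from each other and from the vortices.
\end{lemma}

\begin{proof}
If two vortices are at bounded distance, merge a zone of bounded depth that contains both. This lowers the number of vortices and adds no color, contradicting optimality.

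If the second assertion fails, take a maximal family of such flaps, of size less than $k$. The flap of this color that is farthest from the family and the vortices is at bounded distance from one of them. So all flaps of this color lie in zones of bounded depth around the members of the family and the vortices. These zones are disjoint, since their centers are far apart. Merging them removes the color, again contradicting optimality.
\end{proof}

\section{Growing a hedge}\label{sec:hedge}

We now replace each vortex by a row of linked slices, and then study the word formed by their colors.

Fix an optimal rendition with skeleton $\Gamma$. Let $H$ be the union of the nodes, the edges of $\Gamma$ that lie on flaps, and the graphs of the vortices. By (T1), each non-loop edge of a flap can be replaced by a path through that flap. Since a flap has at most three nodes, two disjoint subgraphs of $H$ never both use such edges of the same flap. Hence disjoint connected subgraphs of $H$ \emph{lift} to disjoint connected subgraphs of $G$ with the same nodes. For a zone $\Delta$, let $H_\Delta$ be the part of $H$ in $\Delta$, including the graphs of the vortices there.

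\subsection{Linking a vortex}

\begin{lemma}\label{lem:link}
Every vortex lies, with its boundary, in the interior of a zone $\Delta$ with the following properties. Its boundary is a cycle $vu_0u_1\dots u_mv$, listed positively if $\Sigma$ is orientable. There are a bounded set $L$ containing $v$, a fixed number of disjoint paths $P_1=u_0\dots u_m,P_2,\dots,P_q$ in $H_\Delta-L$, and a path decomposition of $G_\Delta-L$ into edge-disjoint subgraphs $B_0,\dots,B_{m+1}$ such that:
\begin{enumerate}[label=(\roman*)]
\item for $0\le i\le m$, the set $X_i=V(B_i\cap B_{i+1})$ consists of $u_i$ and one vertex of each of $P_2,\dots,P_q$;
\item each $P_j$ visits $X_0,\dots,X_m$ in this order, and its vertices in $B_0,\dots,B_{m+1}$ are those of the $m+2$ successive subpaths into which these sets divide it;
\item the graph of each flap in $\Delta$ lies, apart from $L$, in a single $B_i$.
\end{enumerate}
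\end{lemma}

\begin{proof}
Let the vortex have boundary $C_0$ and depth at most $d$, and put $q=d+2$. Apply Lemma~\ref{lem:tight} $q$ times, each time to the closed disk bounded by the previous cycle. This gives disjoint nested cycles $C_1,\dots,C_q$ that bound zones. It also gives an arc from $C_q$ to $C_0$ that meets $\Gamma$ in one node $v_j$ of each $C_j$ and nowhere else. Put $L=\{v_0,\dots,v_q\}$ and $v=v_q$.

These zones meet no other vortex, so all edges of $C_1,\dots,C_q$ lie on flaps. None of these cycles is a loop, since each has nodes on both sides. Cutting the annulus between $C_0$ and $C_q$ along the arc gives a rectangle with $C_0$ at the bottom and $C_q$ at the top. For $j\ge1$, let $a_j$ and $b_j$ be the left and right ends of the path $C_j-v_j$.

Define a \emph{crossing} to be a set of $q$ disjoint paths in $H-L$, within the disk of $C_q$, from $\{a_1,\dots,a_q\}$ to $\{b_1,\dots,b_q\}$. The paths $C_j-v_j$ form a crossing. We extend the paths of a crossing to the sides of the rectangle by the edges $v_ja_j$ and $b_jv_j$.

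In any crossing, the path $P$ that starts at $a_q$ avoids $C_0$. Otherwise, let $y$ be its first node on $C_0$. Its initial part cuts the rectangle from the top left corner to $y$. Each of the other $d+1$ paths must then pass through the vortex from a node left of $y$ to a node right of $y$, contradicting the bound on the depth. So $P$ is drawn in the rectangle. The other paths stay below it, and therefore $P$ ends at $b_q$. Together with $v$, it bounds a zone $\Delta$ that contains the whole crossing.

Choose the crossing so that $\Delta$ is minimal. Let its paths be $P_1=P=u_0\dots u_m$ and $P_2,\dots,P_q$. No graph $H_\Delta-L-u_i$ contains a crossing, since this would give a smaller zone. By Menger's theorem, $H_\Delta-L$ has a separation $(U_i,V_i)$ of order $q$ with all $a_j$ in $U_i$, all $b_j$ in $V_i$, and $u_i\in U_i\cap V_i$. Its separator has exactly one vertex on each path.

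The separations $(U_0\cup\dots\cup U_i,\ V_0\cap\dots\cap V_i)$ are nested. The separator $X_i$ of the $i$th one takes from each path the last vertex that lies in one of $U_0\cap V_0,\dots,U_i\cap V_i$. In particular it contains $u_i$. These separations define a path decomposition of $H_\Delta-L$ that satisfies (i) and (ii). The nodes of a flap that are not in $L$ form a clique, so they lie in a common bag. Add the graph of the flap, minus $L$, to that bag, and assign each edge of the vortex outside $L$ to a bag containing its ends.
\end{proof}

The zones of Lemma~\ref{lem:link} are disjoint. They have bounded depth, since an interval of the boundary is separated from its complement by $L$ and at most two of the sets $X_i$. Merge them. By Lemma~\ref{lem:merge}, this gives a tidy rendition with no more colors and no more vortices than before, so it is again optimal. We denote its skeleton by $\Gamma'$ and call its vortices \emph{hedges}. Note that $\Gamma'\subseteq H$. From now on, distance, rank, and freeness refer to $\beta_{\Gamma'}$.

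\subsection{Reading a hedge as a word}

The \emph{slices} of a hedge are $B_1,\dots,B_m$. We color $B_i$ using the list $X_{i-1},X_i$, each of the two sets being ordered by the indices of the paths. An \emph{interval} is a set of consecutive slices $B_i,\dots,B_j$. Its \emph{ends} are $X_{i-1}$ and $X_j$, and its \emph{rank} is that of $\{u_{i-1},\dots,u_j\}$. An interval is \emph{rich} if, for every fixed $k$, it can be split into $k$ non-empty intervals, each of which has rank at least $k$ and contains every color that occurs in the whole interval.

\begin{lemma}\label{lem:rich}
Every interval can be split into a bounded number of intervals, each of which is rich or has bounded rank.
\end{lemma}

\begin{proof}
We use induction on the number of colors in the interval. Suppose that it is not rich, as witnessed by $k$. Repeatedly cut off a shortest initial interval that has rank at least $k$ and contains all the colors. This can be done fewer than $k$ times. Split off the last slice of each of these pieces. A single slice has rank at most two. What is left of each piece, and likewise the final remainder, has rank less than $k$ or misses a color. Apply the induction hypothesis to the intervals that miss a color.
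\end{proof}

\section{The local structure theorem}\label{sec:local}

We can now describe the minors that are present at $\beta$ by a single pattern.

\begin{theorem}[Local structure theorem]\label{thm:local}
Let $G$ exclude a fixed clique as a minor, and let $\beta$ be a haven of large order in $G$. Let $Z$ be a fixed connected graph with $Z\le\beta(X)$ for every bounded set $X$. Then there is a fixed pattern $\p$ with $Z\in\cl\p\subseteq\Mc(G)$.
\end{theorem}

\begin{proof}
Let $r=3|V(Z)|^2$. Take the rendition with skeleton $\Gamma'$ from Section~\ref{sec:hedge}, and split the slices of each hedge as in Lemma~\ref{lem:rich}.

\paragraph{Step 1: Reading off the pattern.}
Choose a bounded set $X$ that contains the set $A$ of (R1), the sets $L$, $X_0$, and $X_m$ of all hedges, and the ends of all the intervals. By Lemma~\ref{lem:transfer}, we may enlarge $X$ so that $\beta(X)$ avoids the nodes $u_i$ of all the intervals of bounded rank. Now $\beta(X)$ is connected and contains a node of $\Gamma'$. It can enter the slices of an interval only through the nodes $u_i$ of that interval, and it cannot enter $B_0$ or $B_{m+1}$ at all. So it meets the hedges only in slices of rich intervals. It contains a subdivision $M$ of some $Z^*$ as in Section~\ref{sec:basic}.

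Choose one index $n$ at which all this holds, and at which the following have their fixed values: the surface, the colors of flaps, the numbers of hedges and of intervals, and the colors in each interval. The rest of this step takes place at this index.

For each flap, and each slice of a rich interval, take its listed vertices together with the part of $M$ that it contains. Suppress all vertices that are neither listed nor branch vertices. The resulting graph, which we call its \emph{trace}, is a member of its color.

Let $\p$ be the following pattern on $\Sigma$. Each flap gives a hole whose only petal is its trace. Each hedge gives a hole with one petal for each rich interval, in order. If the interval is $B_i,\dots,B_j$, with traces $F_i,\dots,F_j$, then its petal is
\[
(F_i\cup\dots\cup F_j)-(X_{i-1}\cup X_j),\qquad\text{with roots } u_i,\dots,u_{j-1}.
\]
Shrink the cells to make them disjoint, and join each root by an edge to the node from which it came. This gives a $\p$-graph, and contracting the new edges gives a graph that contains a subdivision of $Z^*$. Hence $Z\in\cl\p$.

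\paragraph{Step 2: Finding the pieces of a $\p$-graph.}
Let $J$ be a fixed $\p$-graph. We return to the whole sequence and show that $J\le G$. By adding pendant edges, we may assume that every vertex of $J$ drawn in $\Sigma$ is incident with an edge drawn in $\Sigma$.

For each copy in $J$ of a petal that came from a flap, choose a flap of the same color. For each edge of $J$ drawn in $\Sigma$, choose a flap with at least two nodes, and assign two of them to the ends of the edge. Such flaps exist, as otherwise $\Gamma'$ would be a cycle or a vertex apart from its loops, and would have no haven of large order. By Lemma~\ref{lem:spread}, we can choose all these flaps far from each other and from the hedges. Mark their nodes. By Lemma~\ref{lem:small}(iii), the marked nodes of each flap form a free set.

Next consider a petal that came from a rich interval. It was built from a sequence of traces. Repeat this sequence once for each copy of the petal in $J$. Let $N$ be the total length of these repeated sequences, over all rich intervals. If $N>0$, split each rich interval into $4N$ parts of rank at least $4N$, each containing all its colors. For the $j$th trace required from the interval, choose a slice in part $4j-2$ of the same color as the slice from which the trace came. Mark the two nodes $u_{i-1},u_i$ of each chosen slice $B_i$.

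The marked nodes of a hedge form a free set. To see this, extend each of them along $P_1$, away from its slice, through the whole of part $4j-3$ or $4j-1$. This gives disjoint paths of rank at least $4N$, one for each of the at most $2N$ marked nodes. A set $S$ smaller than the set of marked nodes misses one of these paths. That path meets $\beta_{\Gamma'}(S)$, and so lies in it together with its marked node.

Each chosen flap or slice contains a subdivision of the trace for which it was chosen, or, by (T1), a path for the edge for which it was chosen. Between consecutive chosen slices of a hedge, take the subpaths of $P_2,\dots,P_q$ that join them, and call these the \emph{connectors}. Contracting the connectors glues the traces together as in Step 1, except along $P_1$. Now delete the first and last list $X_i$ of each repetition. Since $B_0,\dots,B_{m+1}$ is a path decomposition, the graphs of different repetitions become disjoint. We obtain disjoint copies of the petals, except that each root is split into two marked nodes, one in each of two consecutive chosen slices.

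\paragraph{Step 3: Joining the pieces.}
For each vertex $x$ of $J$ drawn in $\Sigma$, form a class of marked nodes. It contains the node assigned to $x$ in the flap of each edge at $x$. If $x$ is a root, it also contains the one or two marked nodes that correspond to this root. The remaining marked nodes form singleton classes.

In the drawing of $J$, thicken the middle of each edge to a disk, and divide each hole that came from a flap into one disk for each copy of its petal. What remains of the drawing gives disjoint trees that realize our partition. On the disks, the marked points have the same cyclic orders as on the chosen flaps and the hedges, with matching orientations if $\Sigma$ is orientable. By (H), the partition is also realized by disjoint trees with respect to disks inside these cells. Proposition~\ref{prop:route} now gives disjoint trees in $\Gamma'$ that meet the marked nodes exactly in the classes.

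These trees and the connectors are disjoint connected subgraphs of $H$, so we can lift them to $G$. We check that the lifts meet the chosen flaps and slices only in marked nodes and ends of connectors.
\begin{itemize}
\item No tree uses an edge of a chosen flap, since its nodes lie in different classes.
\item An edge of a connector does not have both ends in a chosen slice. By Lemma~\ref{lem:link}(iii), a flap through which it lifts is not part of a chosen slice.
\item Suppose that an edge of a tree lifts through a flap that was merged into a hedge. Then the edge lies on the boundary of the hedge. If it is $u_{i-1}u_i$, the flap belongs to $B_i$, which was not chosen because $u_{i-1}$ and $u_i$ lie in the same tree. If it is incident with $v$, the flap belongs to $B_0$, $B_1$, $B_m$, or $B_{m+1}$, and none of these was chosen.
\end{itemize}
Contracting the lifted trees and connectors therefore yields $J$ as a minor of $G$.
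\end{proof}

\section{Obstructions for $\apex_\Hc$}\label{sec:apex}

It remains to find the haven and to handle disconnected obstructions.

\subsection{The connected case}

\begin{lemma}\label{lem:connected}
Let $Z$ be a fixed connected graph. If $G$ excludes a fixed clique as a minor and $\tau_Z(G)$ is large, then $\Mc(G)$ contains all members of some sequence in $\mathfrak W^{(Z)}$.
\end{lemma}

\begin{proof}
If $\nu_Z(G)$ is large, take $(tZ)_t$. So suppose that it is bounded. Call a subgraph \emph{heavy} if its $\tau_Z$ is large. At most $\nu_Z(G)$ components of any subgraph have a $Z$ minor, and $\tau_Z$ is additive over components. Hence deleting a bounded set from a heavy subgraph leaves at least one, and at most $\nu_Z(G)$, heavy components.

Delete a bounded set from $G$ so as to leave as many heavy components as possible, and let $G^*$ be one of them. Then $G^*-X$ has exactly one heavy component for every bounded set $X$. Letting $\beta(X)$ be a component of $G^*-X$ with the greatest $\tau_Z$ therefore defines a haven of large order. Apply Theorem~\ref{thm:local} to $G^*$, and then Lemma~\ref{lem:prune}.
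\end{proof}

\subsection{The disconnected case}

\begin{lemma}\label{lem:general}
Let $Z$ be a fixed graph. If $G$ excludes a fixed clique as a minor and $\tau_Z(G)$ is large, then $\Mc(G)$ contains all members of some sequence in $\mathfrak F^{(Z)}$.
\end{lemma}

\begin{proof}
Choose a bridging $Z^+$ of $Z$ with $\tau_{Z^+}(G)$ large and with as few components $Y_1,\dots,Y_s$ as possible. After deleting a bounded set, we may assume that no bridging with fewer components is a minor of $G$. Then every model of $Z^+$ places $Y_1,\dots,Y_s$ in different components of $G$. Otherwise a shortest path between the models of two of them would give a bridging with fewer components.

Call $i$ \emph{rare} if $Y_i$ is a minor of only a bounded number of components of $G$. There are boundedly many pairs $(i,K)$ such that $i$ is rare and $K$ is a component with a $Y_i$ minor. For each such pair with $\tau_{Y_i}(K)$ bounded, delete a bounded set that meets all models of $Y_i$ in $K$. Some model of $Z^+$ survives. It assigns to the rare indices $i$ distinct components $K_i$ of $G$ with $\tau_{Y_i}(K_i)$ large.

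For rare $i$, Lemma~\ref{lem:connected} gives a sequence $\W^i\in\mathfrak W^{(Y_i)}$ whose members lie in $\Mc(K_i)$. For the other indices put $\W^i_t=tY_i$. For each fixed $t$, we find these copies greedily in further components of $G$. So $\W^1_t+\dots+\W^s_t\in\Mc(G)$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gc$ contains all members of a sequence in $\Fhalf$. On this sequence, $\barrier_\Hc$ is bounded by definition and $\apex_\Hc$ is unbounded by Corollary~\ref{cor:lower}. So $(\Hc,\Gc)$ is not an EP-pair.

Conversely, suppose that $(\Hc,\Gc)$ is not an EP-pair. Then there are an integer $c$ and graphs $G_n\in\Gc$ with $\barrier_\Hc(G_n)\le c$ and $\apex_\Hc(G_n)\ge n$. Some $Z\in\obs(\Hc)$ has $\tau_Z(G)$ large, and $G$ excludes the clique on $(c+1)|V(Z)|$ vertices as a minor. By Lemma~\ref{lem:general}, all members of some sequence in $\mathfrak F^{(Z)}$ lie in $\Mc(G)\subseteq\Gc$. As minors of the graphs $G_n$, they satisfy $\barrier_\Hc\le c$. Hence the sequence belongs to $\Fhalf$.
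\end{proof}

\section{Consequences and open problems}\label{sec:end}

\paragraph{Finitely many counterexamples.}
Let $h$ be the largest number of vertices of an obstruction of $\Hc$. An embedding pair is described by a number of bits polynomial in $\ext(h)$. Theorem~\ref{thm:main} therefore gives the following result of \cite{PPTW}.

\begin{corollary}
The minimal minor-closed classes that do not form an EP-pair with $\Hc$ are the minimal ones among the minor closures of the sequences in $\Fhalf$. There are at most $2^{\ext(h)^{O(1)}}$ of them.
\end{corollary}

\paragraph{Half-integrality.}
A \emph{half-integral packing} of $Z$ is a family of subgraphs with a $Z$ minor that uses each vertex at most twice.

\begin{corollary}[Liu \cite{Liu}]
For every $Z$ and $k$, the parameter $\tau_Z$ is bounded on the class $\Gc$ of graphs without a half-integral packing of $Z$ of size $k$.
\end{corollary}

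\begin{proof}
The class $\Gc$ is minor-closed and has $\nu_Z<k$. By Theorem~\ref{thm:main}, it suffices to show that every sequence in $\mathfrak F^{(Z)}$ leaves $\Gc$. We treat each summand separately, the case $(tY)_t$ being clear. Let $\p$ be an embedding pair of a connected graph $Y$. As in \cite{RS5}, superimpose $k$ drawings of a $\p$-graph with a $Y$ minor. Give each drawing its own copies of the petals, and perturb the drawings so that they meet only in crossings of two edges. Placing a vertex on each crossing gives a $\p$-graph with a half-integral packing of $Y$ of size $k$. Now apply Lemma~\ref{lem:walloid}(ii).
\end{proof}

\paragraph{Bridgings are necessary.}
Two components of an obstruction may be able to cross in a vortex although two walloids cannot. The next example shows that this really happens, so that a walloid for a bridging need not contain disjoint walloids for the components, as is assumed in \cite[Section 12.2]{PPTW}.

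\begin{proposition}\label{prop:example}
There are a graph $Z$ with two components $Z_1,Z_2$ and a minor-closed class $\Gc$ with the following properties. On $\Gc$ we have $\nu_Z\le1$, while $\tau_Z$ is unbounded. Yet every sequence $(\W^1_t+\W^2_t)_t$ with $\W^i\in\mathfrak W^{(Z_i)}$ has a member outside $\Gc$.
\end{proposition}

\begin{proof}
Let $X$ be the society with roots $x_1,\dots,x_4$ and edges $x_1x_3$ and $x_2x_4$. The graphs of the spherical pattern with one hole and the single petal $X$ are planar apart from one vortex of bounded width. So they exclude some $K_m$ as a minor \cite{JW}. Let $A,B,C,D$ be non-isomorphic graphs obtained from $K_{m+6}$ by deleting three edges, each with one root. Let $\p$ be the spherical pattern with the single sequence $(A,B,C,D,X)$, and let $\Gc=\cl\p$. Form $Z_1$ by joining the roots of $A$ and $C$ by an edge, and form $Z_2$ from $B$ and $D$ in the same way. Joining the roots of $A,B,C,D$ to $x_4,x_3,x_2,x_1$ shows that $Z\in\Gc$. By Lemma~\ref{lem:walloid}, $\tau_Z$ is unbounded on $\Gc$.

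Let $J$ be a $\p$-graph. The graphs $A,B,C,D$ are 2-connected and contain $K_m$, and none is a minor of another. So every model of $Z_1$ in $J$ contains a path from the root of a copy of $A$ to the root of a copy of $C$. Likewise, every model of $Z_2$ contains a path $Q$ from the root of a copy of $B$ to the root of a copy of $D$.

Let $y$ be the first vertex of $Q$ that is a root of a copy of $D$ or $X$. The part of $Q$ up to $y$ is drawn in the disk outside the hole, and it separates there the roots of the copies of $A$ from those of the copies of $C$. A model of $Z_1$ that avoids $Q$ must therefore use an edge of a copy of $X$ that jumps over $y$. There is at most one such edge, so $\tau_{Z_1}(J-V(Q))\le1$. This gives $\nu_Z(J)\le1$. It also gives the last assertion, because for large $t$ we have $Z_2\le\W^2_t$ and $\tau_{Z_1}(\W^1_t)\ge2$.
\end{proof}

\paragraph{Open problems.}
Our argument gives no estimate of the gap function. It would be interesting to know whether a quantitative version, combined with \cite{GSW25,GSW26}, yields a polynomial one. Also, the exponential dependence of $\ext$ on $\ell$ enters only through the number of signatures in Lemma~\ref{lem:prune}. Can the number of petals be bounded by a polynomial in $h$?

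\end{document}
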